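# F-thresholds of graded rings: the support of the Hilbert–Kunz density function, and irrationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trivedi and Watanabe asked whether the support of the Hilbert–Kunz density function of a standard graded pair $(R,I)$ ends at the F-threshold $c^I(\mathfrak m)$. We prove this for every equidimensional $R$, with a lower bound for the density that is uniform in $I$. The local analogue, raised by Meng and Mukhopadhyay, is false. Rationality of F-thresholds, known for two-dimensional graded rings, fails in dimension three. In fact, in every positive characteristic, every real algebraic number differs by an integer from some $c^{\mathfrak m}(\mathfrak m)$.

## 1. Introduction

Let $R$ be a standard graded ring of dimension $d$ over a field $k$ of characteristic $p>0$, with homogeneous maximal ideal $\mathfrak m$. The letter $q$ denotes a power of $p$. Unless stated otherwise, $I$ and $J$ are homogeneous $\mathfrak m$-primary ideals. For a graded module $M$ of finite length put $\operatorname{top}(M)=\sup\{n:M_n\ne0\}$. The *F-threshold* is
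$$c(I)=c^I(\mathfrak m)=\lim_{q\to\infty}\frac{\operatorname{top}(R/I^{[q]})}{q}.$$
The limit exists by [DNP]. For $d\ge2$, the *Hilbert–Kunz density function* [T18] is the continuous function
$$f_{R,I}(x)=\lim_{q\to\infty}q^{1-d}\dim_k(R/I^{[q]})_{\lfloor xq\rfloor}.$$
Put $\alpha(R,I)=\sup\{x:f_{R,I}(x)>0\}$. Clearly $\alpha(R,I)\le c(I)$.

### Previous results

**Support.** Trivedi and Watanabe asked whether $\alpha(R,I)=c(I)$. They proved it in the following cases, and for Segre products of them [TW, Theorem E]:

- $I$ is a parameter ideal;
- $R$ is strongly F-regular on the punctured spectrum;
- $R$ is a two-dimensional domain and $I$ is generated in one degree.

Trivedi [T22] removed the hypothesis on degrees in dimension two. Meng and Mukhopadhyay [MM, Theorem D] extended $\alpha$ to local domains and identified it with
$$c_*^J(\mathfrak a)=\lim_{q\to\infty} \tfrac1q\max\{n:\mathfrak a^n\not\subseteq (J^{[q]})^*\},$$
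where $*$ denotes tight closure. The same limit without tight closure is $c^J(\mathfrak a)$. They proved $c^J_*(\mathfrak a)=c^J(\mathfrak a)$ under hypotheses such as strong F-regularity on the punctured spectrum, and asked whether it always holds.

**Rationality.** Mustață, Takagi and Watanabe [MTW] asked, for regular rings, whether F-thresholds are rational. They are rational in polynomial rings [BMS] and their direct summands [AHN], and $c^I(\mathfrak m)$ is rational for two-dimensional standard graded rings [TW, T22]. For general graded rings, the rationality even of $c^{\mathfrak m}(\mathfrak m)$ is stated as open in [TW]. Irrational Hilbert–Kunz multiplicities [Br] and irrational F-jumping numbers [Aj] are known. In singular rings, however, F-jumping numbers and F-thresholds are different invariants, and I know of no earlier irrational F-threshold.

**Reduction modulo $p$.** The limit of F-thresholds as $p\to\infty$ exists in graded dimension two [TW, T22]. The limit of $c_*^J(\mathfrak a)$ exists when $J$ is a parameter ideal [RS].

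### New results

**Theorem A.** *Let $R$ be a standard graded ring of characteristic $p$.*

1. *There is a constant $C$, depending only on $R$, such that $|\operatorname{top}(R/I)-c(I)|\le C$ for all $I$. In particular $|\operatorname{top}(R/I^{[q]})-q\,c(I)|\le C$ for all $I$ and $q$.*
2. *Suppose $R$ is equidimensional and $d\ge2$. There is $\kappa>0$, depending only on $R$, such that for all $I$,*
$$f_{R,I}(x)\ \ge\ \kappa\,\min\{x,\ c(I)-x,\ 1\}^{d-1}\qquad(0\le x\le c(I)).$$
*In particular $\alpha(R,I)=c^I(\mathfrak m)$.*

There is no hypothesis on the singularities of $R$. The exponent $d-1$ is optimal: for a polynomial ring, $f_{R,\mathfrak m}(x)=(d-x)^{d-1}/(d-1)!$ on $[d-1,d]$. Equidimensionality cannot be dropped: for $R=k[x,y,z]/(xz,yz)$ and $I=(x,y,z^3)$ we have $\alpha=2$ and $c=3$. Homogeneity cannot be dropped either.

**Theorem B.** *For every $p$ there is a three-dimensional normal local hypersurface $(R,\mathfrak m)$ with parameter ideals $J_n$, $n\ge3$, such that*
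$$c^{J_n}(\mathfrak m)=2n>n+2=c_*^{J_n}(\mathfrak m).$$

**Theorem C.** *Let $k$ be any algebraically closed field of characteristic $p>0$.*

1. *There is a three-dimensional normal standard graded domain over $k$, with an isolated singularity, such that*
$$c^{\mathfrak m}(\mathfrak m)=\frac{37-\sqrt5}{31}.$$
2. *For every real algebraic number $\theta$ there is an integer $N$ such that $\theta+N$ equals $c^I(\mathfrak m)$ for some $I$ in a normal standard graded domain over $k$ with an isolated singularity. The same number equals $c^{\mathfrak m}(\mathfrak m)$ for some standard graded domain over $k$.*

**Theorem D.** *Let $R$ be a standard graded domain over $\overline{\mathbb Q}$ with a finite algebra endomorphism $\varphi$ such that $\varphi(R_1)\subseteq R_a$, where $a\ge2$. For every $I$, the F-thresholds of the reductions of $(R,I)$ modulo $p$ converge, as $p\to\infty$, to*
$$\lim_{j\to\infty}a^{-j}\operatorname{top}\bigl(R/\varphi^j(I)R\bigr).$$

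Theorem D applies to coordinate rings of projectively normal abelian varieties of any dimension. We do not settle the existence of this limit for arbitrary $R$.

## 2. Three uniform lemmas

Extending the ground field preserves Hilbert functions and equidimensionality, and it commutes with Frobenius powers. So from now on $k$ is algebraically closed.

Put $n_0=\dim_kR_1$. The pigeonhole principle gives
$$\mathfrak m^{(b+n_0)q}\subseteq(\mathfrak m^b)^{[q]}\qquad(b\ge0).\tag{1}$$
Taking $b=\operatorname{top}(R/J)+1$, we get
$$c(J)\le \operatorname{top}(R/J)+n_0+1.\tag{2}$$
The definitions also give
$$c(I^{[q]})=q\,c(I),\qquad f_{R,I^{[q]}}(qx)=q^{d-1}f_{R,I}(x).\tag{3}$$

If $R$ is a domain and $z\in R$ is homogeneous, define
$$\delta_R(z,J)=\inf\Bigl\{\frac{\deg u}{q}\ :\ 0\ne u\in R\text{ homogeneous},\ uz^q\in J^{[q]}\Bigr\}\in[0,\infty].$$
The infimum is over both $u$ and $q$. Replacing $(u,q)$ by $(u^p,pq)$ preserves the ratio, so $q$ may always be taken large.

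The first lemma is a uniform version of an argument of Hochster and Huneke [HH90, §6].

**Lemma 2.1.** *Let $R$ be a standard graded domain. There are a nonzero homogeneous $g\in R$ and $\eta>0$ such that, for all $z$ and $J$,*
$$\delta_R(z,J)<\eta\ \Longrightarrow\ gz\in J.$$

*Proof.* General linear forms give a Noether normalization $A=k[x_1,\dots,x_d]\subseteq R$ such that $K=\operatorname{Frac}R$ is separable over $F=\operatorname{Frac}A$. Choose an $F$-basis $b_1,\dots,b_r$ of $K$ consisting of homogeneous elements of $R$. Let $g=\det(\operatorname{Tr}(b_ib_j))\in A$ be its discriminant, and let $\eta=1/r$.

By separability, $K^{1/q}=K\otimes_FF^{1/q}$. Thus the $b_i$ form a basis of $K^{1/q}$ over $F^{1/q}$ with the same discriminant. For $y\in R^{1/q}$ the traces of the $yb_i$ lie in $A^{1/q}$. Cramer's rule therefore gives
$$gR^{1/q}\subseteq R[A^{1/q}]\cong R\otimes_AA^{1/q}.$$
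The isomorphism holds because $A^{1/q}$ is free over $A$.

Suppose $uz^q\in J^{[q]}$, with $u\ne0$ homogeneous of degree less than $q/r$. The norm $w$ of $u$ is a nonzero form in $A\cap uR$ of degree less than $q$. Hence $w^{1/q}$ is a nonzero $k$-linear combination of the standard monomial basis of $A^{1/q}$ over $A$. So there is an $A$-linear map $\lambda:A^{1/q}\to A$ with $\lambda(w^{1/q})=1$.

Apply the $R$-linear map $R^{1/q}\to R$, $y\mapsto(1\otimes\lambda)(gy)$, to the relation $w^{1/q}z\in JR^{1/q}$. This gives $gz\in J$. ∎

The second lemma is a uniform version of the persistence of tight closure. The reduction to height one and the passage to the normalization follow [HH94]. The use of $p^{-1}$-linear maps to contract degrees is as in [BMS].

**Lemma 2.2.** *Let $R$ be a standard graded domain, $P$ a homogeneous prime, and $\eta>0$. There is $\varepsilon>0$ such that, for all $z$ and $J$,*
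$$\delta_R(z,J)<\varepsilon\ \Longrightarrow\ \delta_{R/P}(z,J)<\eta.$$

*Proof.* The case $P=0$ is trivial. Every nonzero homogeneous prime contains a homogeneous prime of height one. By induction on $\dim R$, we may therefore assume $\operatorname{ht}P=1$.

Let $S$ be the normalization of $R$ and $Q$ a prime of $S$ over $P$. Then $S$ is graded, $Q$ is homogeneous, and $S_Q$ is a discrete valuation ring, with valuation $v$. Let $e$ be the multiplicity of $R$. For a nonzero form $u\in P$, the $R$-module $S/uS$ has dimension $d-1$ and multiplicity $e\deg u$. Its length at $P$ is at least $v(u)$. Hence
$$v(u)\le e\deg u\quad\text{for every nonzero form }u\in R.\tag{4}$$

Grade $S^{1/p}$ by $\frac1p\mathbb Z$. Choose homogeneous generators $\Phi_1,\dots,\Phi_l$ of the $S$-module $\operatorname{Hom}_S(S^{1/p},S)$, and let $a\ge0$ bound their degrees.

Let $u\in S$ be a nonzero form. The module $S_Q^{1/p}$ is finite and free over $S_Q$, and the $\Phi_i$ generate its dual. So if every $\Phi_i(u^{1/p})$ has valuation at least $j$, then $u^{1/p}\in Q^jS_Q^{1/p}$, and $v(u)\ge pj$. Consequently some $u_1=\Phi_i(u^{1/p})$ is nonzero and satisfies
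$$v(u_1)\le v(u)/p,\qquad \deg u_1\le(\deg u)/p+a.\tag{5}$$
Moreover, if $q\ge p$ and $uz^q\in J^{[q]}S$, then $u_1z^{q/p}\in J^{[q/p]}S$.

The graded $R/P$-module $S/Q$ is finite and torsion-free. So there are finitely many homogeneous $R/P$-linear maps $\psi_j:S/Q\to R/P$ whose kernels intersect in zero. Let $a'\ge0$ bound their degrees. Choose a power $q_0$ of $p$ with $(1+2a+a')/q_0<\eta$, and put $\varepsilon=1/(eq_0)$.

Suppose $uz^q\in J^{[q]}$, where $u\in R$ is a nonzero form, $\deg u<\varepsilon q$, and $q\ge q_0$. Apply the step (5) exactly $\log_p(q/q_0)$ times. By (4), we obtain a form $u'\in S$ with
$$u'z^{q_0}\in J^{[q_0]}S,\qquad v(u')<1,\qquad \deg u'\le1+2a.$$
Thus $u'\notin Q$, so some $u''=\psi_j(u')$ is nonzero. It has degree at most $1+2a+a'$, and $u''z^{q_0}\in J^{[q_0]}(R/P)$. Hence $\delta_{R/P}(z,J)<\eta$. ∎

Now let $R$ be any standard graded ring. For each homogeneous prime $P$, fix a form $g_P\in R\setminus P$ and a number $\eta_P>0$ by applying Lemma 2.1 to $R/P$.

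**Lemma 2.3.** *For each finitely generated graded $R$-module $M$ there are a constant $C_M$ and a finite set $\Sigma_M$ of homogeneous primes such that, for all $J$,*
$$\operatorname{top}(M/JM)\le C_M+\max_{P\in\Sigma_M}\operatorname{top}\bigl(R/((J+P):g_P)\bigr).$$

*Proof.* Use induction on $\dim M$, the zero module being trivial. For a graded exact sequence $0\to M'\to M\to M''\to0$ we have
$$\operatorname{top}(M/JM)\le\max\{\operatorname{top}(M'/JM'),\operatorname{top}(M''/JM'')\}.$$
A filtration of $M$ by shifts of modules $R/P$ thus reduces the claim to $M=R/P$. In that case use the exact sequence
$$0\to \frac{R}{(J+P):g_P}(-\deg g_P)\xrightarrow{\ g_P\ }\frac R{J+P}\to\frac R{J+P+(g_P)}\to0,$$
and apply the induction hypothesis to $R/(P+(g_P))$. ∎

## 3. Proof of Theorem A

**Proof of part 1.** Apply Lemma 2.3 to $M=R$, taking $C_R\ge0$. For each $J$ we obtain a prime $P\in\Sigma_R$ and a form $z$ with
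$$\deg z\ge\operatorname{top}(R/J)-C_R,\qquad g_Pz\notin J+P.\tag{6}$$
By Lemma 2.1, $\delta_{R/P}(z,J)\ge\eta_P>0$. In particular $z^q\notin J^{[q]}$ for all $q$. Hence
$$c(J)\ge\deg z\ge\operatorname{top}(R/J)-C_R.$$
Together with (2) and (3), this proves part 1. ∎

If $R$ is a domain, we can apply Lemma 2.2 to the finitely many pairs $(P,\eta_P)$ with $P\in\Sigma_R$. For the element $z$ in (6), this gives the following.

**Proposition 3.1.** *Let $R$ be a standard graded domain. There is $\varepsilon\in(0,1]$ such that for every $J$ there is a form $z$ with*
$$\deg z\ge\operatorname{top}(R/J)-C_R\qquad\text{and}\qquad\delta_R(z,J)\ge\varepsilon.$$

**Proof of part 2.** A prime filtration of $R$ shows that $\operatorname{top}(R/I^{[q]})$ exceeds $\max_P\operatorname{top}(R/(I^{[q]}+P))$ by at most a constant, where $P$ runs over the minimal primes. So $c(I)=c(I(R/P))$ for some minimal prime $P$. Since $\dim R/P=d$, we also have $f_{R,I}\ge f_{R/P,\,I(R/P)}$. There are finitely many minimal primes, so we may assume that $R$ is a domain. Let $e$ be its multiplicity.

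Given $J$, take $z$ as in Proposition 3.1 and put $n=\deg z$. By (2), $n\ge c(J)-B$, where $B=C_R+n_0+1$. Since $\delta_R(z,J)\ge\varepsilon$, multiplication by $z^j$ is an injection
$$R_s\hookrightarrow(R/J^{[q]})_{s+jn}\qquad(0\le j\le q,\ \ s<\varepsilon q).$$

Let $1\le y\le n$. Let $j\ge0$ be the least integer such that $s=\lfloor yq\rfloor-jn<\varepsilon q$. Then $1\le j\le q$ and $s\ge\varepsilon q-n$. Letting $q\to\infty$, we obtain
$$f_{R,J}(y)\ge\kappa_0:=\frac{e\,\varepsilon^{d-1}}{(d-1)!}\qquad(1\le y\le c(J)-B).\tag{7}$$
Both $\kappa_0$ and $B$ are independent of $J$.

Now let $0<x<c(I)$ and put $\rho=\min\{x,c(I)-x,1\}$. Let $q$ be the least power of $p$ with $q\rho\ge B$. Then $q\le pB/\rho$ and $1\le qx\le c(I^{[q]})-B$. By (3), and (7) for $J=I^{[q]}$,
$$f_{R,I}(x)=q^{1-d}f_{R,I^{[q]}}(qx)\ge\kappa_0(pB)^{1-d}\rho^{d-1}.\qquad∎$$

The following consequence is used in the proofs of Theorems C and D.

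**Corollary 3.2.** *Let $\varphi:R\to S$ be a finite injective $k$-algebra homomorphism of standard graded domains, with $\varphi(R_1)\subseteq S_a$ and $a\ge1$. Then*
$$c(\varphi(I)S)=a\,c(I).$$
*If $S=R$ and $C$ is the constant of Theorem A(1), then*
$$\bigl|\,c(I)-a^{-1}\operatorname{top}(R/\varphi(I)R)\,\bigr|\le C/a.\tag{8}$$

*Proof.* If $S$ is generated as an $R$-module in degrees at most $b$, then $\operatorname{top}(S/JS)\le a\operatorname{top}(R/J)+b$.

Choose an $R$-linear map $S\to R$ that sends $1$ to some $h\ne0$. Passing to a homogeneous component of the map, we may assume that $h$ is homogeneous. Let $z$ be as in Proposition 3.1. If $\varphi(z)\in JS$, then $hz^q\in J^{[q]}$ for all $q$. This gives $\delta_R(z,J)=0$, a contradiction. Hence $\operatorname{top}(S/JS)\ge a(\operatorname{top}(R/J)-C_R)$.

Take $J=I^{[q]}$ in both inequalities, divide by $q$, and let $q\to\infty$. This proves the first assertion. Theorem A(1), applied to $\varphi(I)R$, then gives (8). ∎

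## 4. Proof of Theorem B

Let $R_0=k[x,y,z]/(h)$ be the coordinate ring of an ordinary elliptic curve $E\subset\mathbb P^2$. Choose the coordinates so that $x,y$ is a system of parameters. The ring $R_0/(x^q,y^q)$ has top degree $2q$. The Čech class $[z^2/xy]$ spans $H^1(E,\mathcal O_E)$, on which Frobenius is injective. Therefore
$$z^{2q}\notin(x^q,y^q),\qquad (x,y,z)\,z^{2q}\subseteq(x^q,y^q).\tag{9}$$

Let $R$ be the localization of $R_0[w]$ at $(x,y,z,w)$. It is a normal hypersurface of dimension three. Put
$$J=J_n=(x,\ y,\ w^n-z^2).$$

The ring $R/J^{[q]}$ is free over $R_0/(x^q,y^q)$ with basis $1,w,\dots,w^{nq-1}$, and in it $w^{nq}=z^{2q}$. Let $u\in R_0$ be a form. By (9), $uw^j$ can be nonzero in $R/J^{[q]}$ only in two cases:

- $j<nq$ and $\deg u\le2q$;
- $nq\le j<2nq$ and $\deg u=0$.

Since $n\ge 3$, it follows that $\mathfrak m^{2nq}\subseteq J^{[q]}$. On the other hand, $w^{2nq-1}=z^{2q}w^{nq-1}$ is nonzero in $R/J^{[q]}$. Hence $c^J(\mathfrak m)=2n$.

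By (9), $z^{2q}\in(x^q,y^q)^*$ for every $q$. Therefore
$$(J^{[q]})^*=(x^q,y^q,w^{nq})^*.$$
This ideal contains $\mathfrak m^{(n+2)q}$. It does not contain $x^{q-1}y^{q-1}w^{nq-1}$, because tight closure contracts along the finite extension $k[x,y,w]_{(x,y,w)}\subseteq R$, and ideals of a regular ring are tightly closed. Hence $c^J_*(\mathfrak m)=n+2$. ∎

## 5. Proof of Theorem C

Fix an ordinary elliptic curve $E$ over $k$. We first recall the standard correspondence between symmetric matrices and line bundles on $E^g$. Let $\mathcal P_i$ and $\mathcal P_{ij}$ be the pullbacks of $\mathcal O_E([0])$ by the maps $x_i$ and $x_i+x_j$ from $E^g$ to $E$. For an integral symmetric matrix $M$, put
$$\mathcal L_M=\bigotimes_i\mathcal P_i^{M_{ii}}\otimes\bigotimes_{i<j}(\mathcal P_{ij}\otimes\mathcal P_i^{-1}\otimes\mathcal P_j^{-1})^{M_{ij}}.$$
This bundle is symmetric and additive in $M$, and $\chi(\mathcal L_M)=\det M$. On numerical classes, pullback by an integer matrix is substitution in the quadratic form $M$. If $M$ is positive definite, then $\mathcal L_M$ is ample and has a nonzero section. If $\mathcal L_M$ has a nonzero section, then $M$ is positive semidefinite.

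We also use Mumford's index theorem [Mu, §16]. A line bundle $\mathcal L$ on an abelian variety with $\chi(\mathcal L)\ne0$ has exactly one nonzero cohomology group. Its degree, the *index*, is the number of positive roots of the polynomial $t\mapsto\chi(\mathcal L\otimes\mathcal A^t)$, for any ample $\mathcal A$. So the index is a numerical invariant and is preserved by pullback under isogenies. For $\mathcal L_M$ it is the number of negative eigenvalues of $M$.

### 5.1. A three-dimensional example

Jiang and Pareschi [JP] related multiplication maps on an abelian variety to the ideal sheaf of a point. Resolutions of that sheaf by semihomogeneous bundles were used by Rojas [Ro], and by Ito [It] to find an irrational basepoint-freeness threshold over $\mathbb C$. We use an explicit resolution of this kind that works in every characteristic, and then apply (8).

Let $\tau\in E(k)$ have order two. Put
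$$Y=E\times E,\qquad G=\{(0,0),(\tau,\tau)\},\qquad X=Y/G.$$
Let $\pi:Y\to X$ be the quotient map, which is étale. Let $\psi:X\to Y$ be the isogeny with $\psi\pi=[2]$.

The divisors
$$\Theta_1=\{0\}\times E+E\times\{\tau\},\qquad \Theta_2=\{\tau\}\times E+E\times\{0\}$$
are exchanged by translation by $(\tau,\tau)$. They meet transversally, exactly in $G$. The numerical class of each is given by the identity matrix.

Let $\mathcal E=\pi_*\mathcal O_Y(-\Theta_1)$. The trace map $\mathcal E\to\mathcal O_X$ pulls back to the sum map $\mathcal O_Y(-\Theta_1)\oplus\mathcal O_Y(-\Theta_2)\to\mathcal O_Y$. By faithful flatness, its Koszul complex resolves the ideal sheaf of the origin:
$$0\to\det\mathcal E\to\mathcal E\to\mathcal I_0\to0.\tag{10}$$

Let $L=\psi^*\mathcal L_{M}$, where $M=\left(\begin{smallmatrix}3&1\\1&4\end{smallmatrix}\right)$. This bundle is ample and symmetric. The class of $\pi^*L$ is $H=4M$, with eigenvalues $\lambda_\pm=14\pm2\sqrt5$. Note that
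$$\frac1{\lambda_-}<\beta:=\frac2{\lambda_+}<\frac12.$$
For $m,n\ge1$, use $[n]^*L\cong L^{n^2}$ to define
$$\mu_{m,n}:H^0(L^m)\otimes H^0(L)\to H^0(L^{m+n^2}),\qquad s\otimes s'\mapsto s\cdot[n]^*s'.$$

**Lemma 5.1.** *Put $\xi=m/(m+n^2)$ and suppose $\xi>1/\lambda_-$. Then $\mu_{m,n}$ is surjective if and only if $\xi>\beta$.*

*Proof.* Let $\Delta:X\times X\to X$ be the flat map $(x,y)\mapsto y-nx$, and let $\mathcal M=L^m\boxtimes L$. The map $\mu_{m,n}$ is the restriction of sections of $\mathcal M$ to $\Delta^{-1}(0)$. Since $H^1(\mathcal M)=0$,
$$\operatorname{coker}\mu_{m,n}=H^1(\mathcal M\otimes\Delta^*\mathcal I_0).$$

The base change of $\pi$ along $\Delta$ is
$$\rho:X\times Y\to X\times X,\qquad (x,w)\mapsto(x,\ nx+\pi w).$$
Hence $\mathcal M\otimes\Delta^*\mathcal E=\rho_*\mathcal N_1$, where $\mathcal N_1=\rho^*\mathcal M\otimes\mathrm{pr}_Y^*\mathcal O_Y(-\Theta_1)$. Put $\mathcal N_2=\mathcal M\otimes\Delta^*\det\mathcal E$.

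Pull back $\mathcal N_1$ and $\mathcal N_2$ to $Y\times Y$ by the isogenies $\pi\times1$ and $\rho\circ(\pi\times1)$ respectively. For $j=1,2$, the quadratic form of the pullback of $\mathcal N_j$ is
$$mH(u)+H(nu+w)-j|w|^2=(m+n^2)\,H\Bigl(u+\frac{nw}{m+n^2}\Bigr)+\xi H(w)-j|w|^2.$$
Both forms are nondegenerate, because $\xi\lambda_\pm$ are irrational.

Since $\xi\lambda_->1$, the bundle $\mathcal N_1$ has index zero. So (10) gives $\operatorname{coker}\mu_{m,n}\cong H^2(\mathcal N_2)$. Finally, $\mathcal N_2$ has index two exactly when $\xi\lambda_+<2$. ∎

**Proof of Theorem C(1).** The section ring $R=\bigoplus_{m\ge0}H^0(X,L^m)$ is a three-dimensional normal domain. For $n=1$ we have $\xi\ge1/2>\beta$, so $R$ is standard graded by Lemma 5.1. It has an isolated singularity because $X$ is smooth.

Pullback by $[n]$ defines a finite injective endomorphism $\varphi_n$ of $R$ with $\varphi_n(R_1)\subseteq R_{n^2}$. The component of degree $m+n^2$ of $R/\varphi_n(\mathfrak m)R$ is $\operatorname{coker}\mu_{m,n}$. By Lemma 5.1, for large $n$,
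$$\operatorname{top}(R/\varphi_n(\mathfrak m)R)=\Bigl\lfloor\frac{n^2}{1-\beta}\Bigr\rfloor.$$
Letting $n\to\infty$ in (8), we get
$$c^{\mathfrak m}(\mathfrak m)=\frac1{1-\beta}=\frac{7+\sqrt5}{6+\sqrt5}=\frac{37-\sqrt5}{31}.\qquad∎$$

### 5.2. Pseudoeffective thresholds as F-thresholds

Call a $\mathbb Q$-divisor class *$\mathbb Q$-effective* if some positive multiple has a nonzero section. For $L$ ample, put
$$\mu(D;L)=\sup\{t\in\mathbb Q:\ D-tL\text{ is }\mathbb Q\text{-effective}\}.$$

**Proposition 5.2.** *Let $X$ be a smooth projective variety of dimension $n\ge2$. Let $L$ be an ample divisor whose section ring $R$ is standard graded. Let $D$ be an effective divisor with $\mu=\mu(D;L)>0$. Then for every sufficiently large integer $a$:*

1. *there is $I\subset R$ with $c(I)=na+\mu$;*
2. *there is a standard graded domain with $c^{\mathfrak m}(\mathfrak m)=na+\mu$.*

*Proof.* Choose $b\ge1$ such that $G=bL-D$ is globally generated, and choose sections $s_0,\dots,s_n$ of $G$ without common zeros. Let $\sigma$ be the section defining $D$. Put $\mathfrak d=(\sigma s_0,\dots,\sigma s_n)\subset R$. This ideal is generated in degree $b$.

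By Fujita's vanishing theorem [Fu], there is $m_1\ge1$ such that $H^i(X,mL+N)=0$ for all $i>0$, all $m\ge m_1$ and all nef $N$. Choose $b_0\ge0$ such that $b_0L-D-jG$ is nef for $0\le j\le n+1$, and put $b_1=b_0+m_1$. For $m\ge b_1q$ and these $j$, the divisors $mL$ and $mL-qD-jqG$ have no higher cohomology.

For such $m$, the Koszul complex of $s_0^q,\dots,s_n^q$ twisted by $mL-qD$ is therefore exact on global sections. Thus $(\mathfrak d^{[q]})_m=\sigma^qH^0(X,mL-qD)$. It follows that
$$(R/\mathfrak d^{[q]})_m=H^0(\mathcal O_{qD}(m)),\qquad H^{i}(\mathcal O_{qD}(m))=0\qquad(i>0,\ m\ge b_1q).\tag{11}$$

Let $a\ge\max\{b,b_1,n_0\}$. Choose $x_1,\dots,x_n\in R_a$ without common zeros on $D$. Then $I=\mathfrak d+(x_1,\dots,x_n)$ is $\mathfrak m$-primary. For $m\ge m_1$, consider the exact Koszul complex of the $x_i^q$ on the scheme $qD$:
$$0\to\mathcal O_{qD}(m)\to\mathcal O_{qD}(m+aq)^{\oplus n}\to\cdots\to\mathcal O_{qD}(m+naq)\to0.$$
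By (11), this is an acyclic resolution of $\mathcal O_{qD}(m)$. Since $n\ge2$, (11) also identifies the cokernel of the last map on global sections with $(R/I^{[q]})_{m+naq}$. Using Serre duality, we obtain
$$(R/I^{[q]})_{m+naq}\cong H^{n-1}(\mathcal O_{qD}(m))\cong H^n(X,mL-qD)\cong H^0(X,K_X+qD-mL)^\vee.\tag{12}$$

If $0<t<\mu$ is rational, then $D-tL$ is big. So the last group in (12) is nonzero for $m=\lfloor tq\rfloor$ and $q\gg0$. Conversely, fix $b_2$ such that $b_2L-K_X$ has a nonzero section. If the last group in (12) is nonzero, then $qD-(m-b_2)L$ has a nonzero section, so $m\le\mu q+b_2$. Hence $c(I)=na+\mu$, which proves part 1.

For part 2, let $I'=\mathfrak d\,\mathfrak m^{a-b}+(x_1,\dots,x_n)$. This is the ideal generated by $I_a$. By (1), the ideals $I'^{[q]}$ and $I^{[q]}$ agree in degrees at least $(a+n_0)q$. Since $a+n_0\le na<c(I)$, we get $c(I')=c(I)$.

Grade the domain $T=k[I_a]\subseteq R$ by placing $I_a$ in degree one. The ring $R$ is finite over $T$ because $I'$ is $\mathfrak m$-primary. By Corollary 3.2, $c(\mathfrak m_T)=(na+\mu)/a$. Top degrees add under tensor products over $k$. So the standard graded domain $T^{\otimes a}$ has $c^{\mathfrak m}(\mathfrak m)=na+\mu$. ∎

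### 5.3. Realizing every real algebraic number

We use split projective bundles over abelian varieties, a device due to Cutkosky [Cu].

**Proposition 5.3.** *For every real algebraic number $\theta$, there are a smooth projective variety $X$ of dimension at least two and $\mathbb Q$-divisors $D_0,L_0$ on $X$, with $L_0$ ample, such that $\mu(D_0;L_0)=\theta$.*

*Proof.* Let $F=\mathbb Q(\theta)$ have degree $g$. The algebra $F\otimes\mathbb R$ is a product of copies of $\mathbb R$ and $\mathbb C$. Let $\sigma:F\otimes\mathbb R\to\mathbb R$ be the projection given by the inclusion $F\subset\mathbb R$.

Choose rational numbers $r<\theta<r'$ such that $[r,r']$ contains no other conjugate of $\theta$. The element $h=(\theta-r)(r'-\theta)\in F$ is positive under $\sigma$ and negative under every other real embedding. Checking one factor at a time gives
$$\{y^2+hy'^2:\ y,y'\in F\otimes\mathbb R\}=\{\sigma\ge0\}.$$

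Let $\mathcal S$ be the $\mathbb Q$-vector space of symmetric matrices $\operatorname{diag}(S,S')$ with two $g\times g$ blocks. Define a surjective linear map
$$\Lambda:\mathcal S\to F,\qquad \Lambda(S,S')=\sum_{0\le i,j<g}(S_{ij}+hS'_{ij})\,\theta^{i+j}.$$
Its real extension sends $(vv^T,v'v'^T)$ to $y^2+hy'^2$, where $y$ and $y'$ have coordinates $v$ and $v'$ in the basis $1,\theta,\dots,\theta^{g-1}$. So it maps the positive semidefinite matrices of $\mathcal S_{\mathbb R}$ onto the half-space $\{\sigma\ge0\}$.

Let $\mathbf 1$ be the identity matrix and put $\gamma=\Lambda(\mathbf 1)$, so that $\sigma(\gamma)>0$. Choose $B\in\mathcal S$ with $\Lambda(B)=\theta\gamma$, and let $W=\ker\Lambda$. For real $t$ we have $\sigma\Lambda(B-t\mathbf 1)=(\theta-t)\sigma(\gamma)$. Therefore
$$B-t\mathbf 1+W_{\mathbb R}\text{ contains a positive semidefinite matrix}\iff t\le\theta.\tag{13}$$
Choose $w\in W_{\mathbb R}$ with $B-\theta\mathbf 1+w$ positive semidefinite. Choose integral matrices $C_0,\dots,C_l\in W$ whose convex hull $\Pi$ contains $0$ and $w$.

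Let $\pi:X=\mathbb P\bigl(\bigoplus_i\mathcal L_{C_i}\bigr)\to E^{2g}$ be the bundle of rank one quotients, with tautological class $\zeta$. For $M\in\mathcal S$, write $\pi^*M$ for the pullback of the corresponding $\mathbb Q$-line bundle. If $s>0$ is rational and $j$ is sufficiently divisible, then
$$H^0\bigl(X,\ j(s\zeta+\pi^*M)\bigr)=\bigoplus_{j_0+\dots+j_l=js}H^0\bigl(E^{2g},\ \mathcal L_{jM+\sum j_iC_i}\bigr).$$
So $s\zeta+\pi^*M$ is $\mathbb Q$-effective if $M+s\Pi$ contains a positive definite matrix. It is not $\mathbb Q$-effective if $M+s\Pi$ contains no positive semidefinite matrix.

Choose a rational $\epsilon>0$ such that $L_0=\epsilon\zeta+\pi^*\mathbf 1$ is ample. Choose a rational $s\ge1+\epsilon(|\theta|+1)$ and put $D_0=s\zeta+\pi^*B$. For rational $t$ with $|t-\theta|<1$,
$$D_0-tL_0=(s-\epsilon t)\zeta+\pi^*(B-t\mathbf 1),\qquad w\in\Pi\subseteq(s-\epsilon t)\Pi\subseteq W_{\mathbb R}.$$
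If $t<\theta$, then $B-t\mathbf 1+w$ is positive definite, so this class is $\mathbb Q$-effective. If $t>\theta$, it is not $\mathbb Q$-effective, by (13). Since $\mathbb Q$-effectivity is preserved when $t$ decreases, $\mu(D_0;L_0)=\theta$. ∎

**Proof of Theorem C(2).** Take $X,D_0,L_0$ from Proposition 5.3. Choose $j$ so divisible that $jD_0$ and $L=jL_0$ are integral and the section ring of $L$ is standard graded. This ring is a normal domain with an isolated singularity. For a large integer $i$, choose $D\in|jD_0+iL|$. Then $\mu(D;L)=\theta+i>0$, and Proposition 5.2 applies. ∎

## 6. Proof of Theorem D

Choose a model of $(R,I,\varphi)$ over a ring $\mathcal O$, obtained from the ring of integers of a number field by inverting a positive integer. For a closed point $s\in\operatorname{Spec}\mathcal O$, let $(R_s,I_s,\varphi_s)$ be the geometric fibre.

We first show that one constant $C$ works in Theorem A(1) for all but finitely many $s$. The proof of that statement does not use Lemma 2.2. Its constant is determined by $n_0$ and by the following finite collection of data from Lemma 2.3:

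- the degrees of the discriminants $g_P$;
- the shifts in the prime filtrations of $R$ and of the modules $R/(P+(g_P))$.

The construction of these data does not depend on the characteristic. Carry it out over $\overline{\mathbb Q}$, and enlarge $\mathcal O$ so that everything is defined over it. By generic freeness and the constructibility of geometric integrality, the following hold for all but finitely many $s$. The primes $P$ remain prime, the filtrations remain prime filtrations, and the chosen Noether normalizations and generic bases remain such. Each $g_P$ reduces to the nonzero discriminant of the reduced basis. So the same constant $C$ works for these $R_s$.

After excluding finitely many more $s$, the ring $R_s$ is a domain and $\varphi_s$ is finite, hence injective.

Put $\tau_j=a^{-j}\operatorname{top}(R/\varphi^j(I)R)$. For fixed $j$, generic freeness shows that $R_s/\varphi_s^j(I_s)R_s$ has the same Hilbert function as $R/\varphi^j(I)R$ for all but finitely many $s$. For those $s$, (8) gives
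$$|c(I_s)-\tau_j|\le C/a^j.$$
Hence $(\tau_j)$ is a Cauchy sequence, and $c(I_s)$ converges to its limit as the characteristic of $s$ tends to infinity. ∎

On an abelian variety over $\overline{\mathbb Q}$, every ample line bundle is a translate of a symmetric one. For a symmetric bundle, pullback by $[2]$ is a finite endomorphism of the section ring with $a=4$. This justifies the application stated after Theorem D.
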